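\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem*{unico}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\PP{{\mathbb P}}\def\CC{{\mathbb C}}\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}\def\FF{{\mathbb F}}\def\HH{{\mathbb H}}
\def\O{{\mathcal O}}\def\E{{\mathcal E}}\def\F{{\mathcal F}}
\def\G{{\mathcal G}}\def\M{{\mathcal M}}\def\N{{\mathcal N}}
\def\Q{{\mathcal Q}}\def\R{{\mathcal R}}\def\V{{\mathcal V}}
\def\W{{\mathcal W}}\def\X{{\mathcal X}}\def\Y{{\mathcal Y}}
\def\Pic{\operatorname{Pic}}\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}\def\rk{\operatorname{rk}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[A Brill--Noether theorem for K3 surfaces]{A Brill--Noether theorem for curves \\ on K3 surfaces of any Picard number}
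\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a general curve in a big and base-point free linear system $|L|$ on a K3 surface. We give a formula, in terms of the Picard lattice, for the dimension of $W^r_d(C)$ for all $r$ and $d$. The formula is always an upper bound, and it is exact outside three numerically described situations. In particular it is exact if $L$ is ample, the genus is not $9$ or $10$, and the surface has no elliptic fibration with a section.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A basic problem about an algebraic curve is to know which linear series it carries, and how many. For a general curve of genus $g$ the answer is the Brill--Noether theorem \cite{gh}: if $g-d+r>0$, then $W^r_d(C)$ has dimension $g-(r+1)(g-d+r)$, and is empty if this number is negative.

\noindent Lazarsfeld \cite{la} showed that the same holds for a general curve in a linear system $|L|$ on a K3 surface, provided that all members of $|L|$ are integral. When $L$ decomposes, the curves usually acquire further series, and these are often the reason for working on a K3 surface in the first place. Much is known about pencils and the Clifford index \cite{sd, dm, gl, cp, kn, af, lc2} and about nets \cite{lc1}. For arbitrary $r$, various Picard lattices of rank two are treated in \cite{ahk, ffr, ha}, and Shatova \cite{sh} has determined when no series has negative Brill--Noether number. To our knowledge no formula was available for arbitrary $L$, $r$ and $d$, even for the nonemptiness of $W^r_d(C)$.

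\noindent In this paper we give such a formula. We work over $\CC$ and set $\dim\emptyset=-\infty$. The statement uses the following

\begin{defn}
For a divisor class $D$ on a K3 surface put $g(D)=\frac12D^2+1$. A {\bf term} is a triple $(D,a,b)$, with $D>0$ and $a,b$ positive integers, whose {\bf weight} $g(D)-ab$ is nonnegative. A {\bf decomposition} of $(L,a,b)$ is a finite collection of terms with sum $(L,a,b)$, and its weight is the sum of their weights. We denote by
\[ \rho(L,a,b)=\max\ \sum_i\big(g(D_i)-a_ib_i\big) \]
the largest weight of a decomposition, or $-\infty$ if there is none. A decomposition of this weight is {\bf optimal}.
\end{defn}

\begin{unico}
Let $L$ be a base-point free line bundle on a K3 surface $S$ with $L^2=2g-2>0$. Let $a=r+1$ and $b=g-d+r$ be positive and put $\rho=\rho(L,a,b)$. If some smooth curve in $|L|$ has a $g^r_d$, then $\rho\geq0$. A general $C\in|L|$ satisfies $\dim W^r_d(C)\leq\rho$, and
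\[ \dim W^r_d(C)=\rho \]
unless $\rho\geq0$ and we are in one of the following cases:
\begin{itemize}
\item[(i)] $L\sim3H$ with $H^2=2$; or there are classes $H,E$ with $E^2=0$, $H.E=2$ and either $L\sim2H+E$, $H^2=2$, or $L\sim2H$, $H^2=4$;
\item[(ii)] $\rho=0$ and some decomposition contains two terms $(D,a',b')$ and $(D+\Delta,a',b')$ with $\Delta^2=-2$, $\Delta.D=1$ and $\Delta.L=0$;
\item[(iii)] for every optimal decomposition, the lattice $\Pic S\cap\sum\QQ D_i$ contains a hyperbolic plane.
\end{itemize}
\end{unico}

\noindent There are finitely many decompositions. Moreover $\rho$ depends only on the lattice $\Pic S$ and the class $L$, because a class with $D^2\geq0$ satisfies $D>0$ exactly when $D.L>0$. In (i) the genus is $9$ or $10$, in (ii) $L$ is not ample, and in (iii) $S$ has an elliptic fibration with a section. The equality can fail in each of these cases (Remark \ref{rem:exc}), and there we prove only the upper bound.

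\noindent The decomposition with one term gives the classical Brill--Noether number. If $|E|$ is an elliptic pencil, the decompositions into $\ell$ copies of $(E,1,1)$ and one more term give the numbers $g-\ell E.L-(a-\ell)(b-\ell)$. These occur in the formula of Pflueger and Jensen--Ranganathan for general curves of given gonality \cite{pf, jr}, studied on K3 surfaces in \cite{ffr}. Another special case is that of all multiples of the generator on a surface of Picard number one (Corollary \ref{cor:one}).

\noindent The proof measures a family of sheaves by the rank of Mukai's two-form on it, instead of counting parameters. For the upper bound we break up Lazarsfeld--Mukai bundles, in the spirit of \cite{lc2, sh}. For the lower bound we put the pieces together again. Direct sums have been used for this purpose before (see \cite{ha}), but here the classes $D_i$ need not be nef. They turn out to be quasi-nef in the sense of Knutsen and Lopez \cite{kl}, and the argument behind their vanishing theorem lets us remove the base curves by a general extension. Finally we show that the series so obtained are found on the general curve. The relation between Brill--Noether loci, Grassmann bundles and coisotropic subvarieties that we use is known in special cases \cite{ma, he}.

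\section{Proof of the Theorem}

\noindent Most of the work is done under the assumption
\begin{equation}\tag{$*$} \Pic S \text{ contains no hyperbolic plane.} \end{equation}
Then two classes of nonnegative square never have product $1$, by the Hodge index theorem, and effective nef classes are base-point free \cite{sd}.

\subsection*{Decompositions} We begin with two numerical facts.

\begin{lemma}\label{lem:num}
Let $M=\sum_{i=1}^nD_i+\sum_j\Gamma_j$ be nef and big, where the $(D_i,a_i,b_i)$ are terms of weights $\rho_i$ and the $\Gamma_j$ are integral curves. Let $1\leq a\leq\sum a_i$ and $1\leq b\leq\sum b_i$, and assume that $a\leq b$ or that $(*)$ holds. Then $(M,a,b)$ has a decomposition with at least $\min\{n,a,b\}$ terms and of weight at least
\[ \textstyle\sum(\rho_i+b_i)+\sum g(\Gamma_j)-b. \]
If $(*)$ holds and $\sum a_i>a$, the weight can be taken strictly larger.
\end{lemma}

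\begin{proof}
Nef and big divisors are $1$-connected. So, as long as some $\Gamma_j$ remain, we can find $i,j$ with $D_i.\Gamma_j\geq1$, whence $g(D_i+\Gamma_j)\geq g(D_i)+g(\Gamma_j)$. In this way we absorb all the $\Gamma_j$.

Next we lower $\sum b_i$ to $b$, one unit at a time, gaining weight at each step. If some $b_i\geq2$ we decrease it. Otherwise $n>b$, and we replace two terms with $D_i.D_j\geq1$ by $(D_i+D_j,a_i+a_j,1)$. This gains $D_i.D_j-1$, which is positive under $(*)$. If $D_i.D_j=1$, then $\sum a_i\geq n>b\geq a$, so we can use $(D_i+D_j,a_i+a_j-1,1)$ instead.

Finally we lower $\sum a_i$ to $a$, by decreasing some $a_i\geq2$ or else by forming $(D_i+D_j,1,b_i+b_j)$ with $D_i.D_j\geq1$. This never loses weight, and gains some under $(*)$. Terms have been merged only when their number exceeded $a$ or $b$.
\end{proof}

\begin{lemma}\label{lem:pair}
Suppose that an optimal decomposition contains two terms $(D,a',b')$ and $(D+\Delta,a',b')$ of weight zero, with $\Delta^2=-2$, $\Delta.D=1$ and $h:=g(D)\geq2$. Then, possibly after exchanging the last two entries of all terms, $(a',b')=(1,h)$ and every other term has the form $(G,g(G),1)$. In particular the decomposition has weight zero.
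\end{lemma}

\begin{proof}
If $a',b'\geq2$, the terms $(D,2a'-1,1)$ and $(D+\Delta,1,2b'-1)$ have the same sum and positive weight. So we may assume $(a',b')=(1,h)$. Put $P=2D+\Delta$, so that $g(P)=4h-2$. Let $(G,\alpha,\beta)$ be a third term, of weight $w$, with $g(G)>\alpha$. We replace the three terms by two of total weight larger than $w$.

If $\beta\leq2h-2$, take $(P,1,2h+\beta-1)$ and $(G,\alpha+1,1)$, of total weight $w+(\alpha-1)(\beta-1)+2h-3$.

If $2h-2<\beta<(\alpha+1)(2h-2)$, take $(P,1,4h-2)$ and $(G,\alpha+1,\beta-2h+2)$, of weights $0$ and $w+(\alpha+1)(2h-2)-\beta$.

If $\beta\geq(\alpha+1)(2h-2)$, then $G^2\geq2\alpha\beta-2\geq2\alpha^2(2h-2)$. Write $\{D,D+\Delta\}=\{D',D''\}$ with $x:=D''.G\geq\frac12P.G$. By the Hodge index theorem $x^2\geq(4h-3)(2h-2)\alpha^2\geq(2h-1)^2\alpha^2$. Take $(D',2,1)$ and $(G+D'',\alpha,\beta+2h-1)$, of weights $h-2$ and $w+h-1+x-\alpha(2h-1)$.
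\end{proof}

\subsection*{Sheaves and two-forms} By a \emph{sheaf} we mean a coherent sheaf $\E$ on $S_k$, where $k$ is an algebraically closed field of finite transcendence degree over $\CC$, which we enlarge freely. Thus $\E$ is the geometric generic fibre of a flat family over a smooth variety. Its Mukai vector is $v(\E)=(\rk\E,c_1(\E),s(\E))$, with $s=\chi-\rk$. We have $v(\E).v(\F)=-\chi(\E,\F)$ and $(a,D,b)^2=D^2-2ab$.

The Kodaira--Spencer map $\kappa$ of the family defines the two-form
\[ \sigma_\E\in\Omega^2_{k/\CC},\qquad \sigma_\E(x,y)=\tr(\kappa(x)\circ\kappa(y))\in H^2(\O_{S_k})\cong k. \]
Up to a constant it is a K\"unneth component of the class $\mathrm{ch}_2$ of the family \cite[\S10.1, \S10.3]{hl}. Hence it is additive in exact sequences, vanishes for sheaves defined over $\CC$, and is the same for a vector bundle and its dual. We denote by $m(\E)$ half of its rank, which does not change when $k$ is enlarged. Clearly $2m(\E)\leq\dim\Ext^1(\E,\E)$, so that
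\begin{equation}\label{eq:simple}
m(\E)\leq\tfrac12v(\E)^2+1\quad\text{if $\E$ is simple.}
\end{equation}
By additivity, $m(\E)\leq\ell$ if $\E$ has finite length $\ell$.

The \emph{type} of a line bundle $A$ on a smooth curve $C$ is $(h^1(A),h^0(A))$, and $A$ is \emph{primitive} if $A$ and $K_C-A$ are base-point free. Let $|L|_s\subset|L|$ be the set of smooth curves, let $a,b\geq1$, and let $p:J\to|L|_s$ be the relative Picard scheme of degree $g-1+b-a$. Let $\W_{a,b}\subset J$ be the locus where $h^0\geq b$, and let $\V_{a,b}$ be its open subset of pairs of type $(a,b)$. We write $w(a,b)$ for the dimension of the general fibre of $\W_{a,b}\to|L|_s$. By Serre duality $w(a,b)=w(b,a)$, and this is the number we want to compute.

The form $\sigma$ is symplectic on $J$, the fibres of $p$ are Lagrangian, and the resulting pairing of $H^1(\O_C)$ with $T_C|L|=H^0(K_C)$ is Serre duality \cite{mu}, \cite[\S8]{dma}. If $(C,A)$ is the generic point of an irreducible $Z\subset J$, linear algebra gives
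\begin{equation}\label{eq:rank}
m(A)\geq\dim Z-g,
\end{equation}
with equality if and only if $Z$ is coisotropic at its general point.

For $A$ of type $(a,b)$ consider the universal extension
\[ 0\to H^1(A)\otimes\O_S\to\F_A\to A\to0. \]
If $K_C-A$ is base-point free, $\F_A$ is its Lazarsfeld--Mukai bundle \cite{la}. If $K_C-A$ has base divisor $\xi$, then $\F_A$ is the kernel of $\F_{A(\xi)}\to A(\xi)|_\xi$. So $\F_A$ is torsion free, locally free off $\xi$ and globally generated off a finite set, and
\[ v(\F_A)=(a,L,b),\qquad H^1(\F_A)=H^2(\F_A)=0,\qquad\sigma_{\F_A}=\sigma_A. \]

\subsection*{From sheaves to decompositions}

\begin{defn}
A torsion free sheaf $\E\neq0$ is {\bf mobile} if the subsheaf $\E_0$ generated by $H^0(\E)$ has the same rank as $\E$ and $\Hom(\E_0,\O_S)=0$. It is {\bf minimal} if, moreover, it has no mobile subsheaf of smaller rank. For mobile $\E$ we put $\E^\flat=((\E^{\vee\vee})_0)^{\vee\vee}\subset\E^{\vee\vee}$.
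\end{defn}

\noindent A mobile sheaf has $c_1>0$, $H^2=0$ and $h^0>\rk$. Its nonzero torsion free quotients are mobile, and so is any torsion free sheaf of the same rank containing it. A nonzero torsion free sheaf with $H^2=0$ that is globally generated off a finite set is mobile. A minimal sheaf is simple, since otherwise it has a nonzero endomorphism that drops rank, and the image is mobile.

\begin{lemma}\label{lem:break}
Let $\E$ be mobile. There are terms $(D_i,a_i,b_i)$ of weights $\rho_i$, for $1\leq i\leq n$, and integral curves $\Gamma_j$ such that $c_1(\E)=\sum D_i+\sum\Gamma_j$, $\sum a_i\geq\rk\E$, $\sum b_i\geq s(\E)$ and
\[ m(\E)+s(\E)\leq\textstyle\sum(\rho_i+b_i)+\sum g(\Gamma_j). \]
If $\E$ is not minimal, there is such a choice with $n\geq2$. If $H^1(\E^\flat)\neq0$, there is one with $\sum a_i>\rk\E$.
\end{lemma}

\begin{proof}
We use induction on the degree of $c_1(\E)$ with respect to an ample class. If $\E$ is not minimal, we saturate a mobile subsheaf of smaller rank. Then $\E$ is an extension of two mobile sheaves of smaller degree, and we take the union of their data.

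For arbitrary $\E$, consider the universal extension
\[ 0\to H^1(\E^\flat)\otimes\O_S\to\G\to\E^\flat\to0. \]
The bundle $\G$ is globally generated off a finite set and $H^1(\G)=H^2(\G)=0$. It is therefore mobile, of degree at most that of $\E$. If it is not minimal, we have just found data for it. If it is minimal, the single term $v(\G)$ will do, by \eqref{eq:simple}.

Let $\ell$ be the length of $\E^{\vee\vee}/\E$. Then
\[ s(\G)=h^0(\E^{\vee\vee})-\rk\E\geq s(\E^{\vee\vee})=s(\E)+\ell. \]
The sheaf $\E^{\vee\vee}/\E^\flat$ is zero or pure of dimension one, so it is filtered by torsion free sheaves of rank one on integral curves $\Gamma'_j$. By \eqref{eq:simple} and additivity, $m(\E)\leq m(\G)+\sum g(\Gamma'_j)+\ell$. Adding the $\Gamma'_j$ to the data for $\G$ gives data for $\E$ with $\sum a_i\geq\rk\E+h^1(\E^\flat)$.
\end{proof}

\noindent Lemmas \ref{lem:num} and \ref{lem:break} together give

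\begin{prop}\label{prop:upper}
Let $\E$ be mobile with $M=c_1(\E)$ nef and big. Let $1\leq a\leq\rk\E$ and $1\leq b\leq s(\E)$, and assume that $a\leq b$ or that $(*)$ holds. Then $(M,a,b)$ has a decomposition of weight at least $m(\E)+s(\E)-b$. If $a,b\geq2$ and $\E$ is not minimal, there is such a decomposition with at least two terms. If $(*)$ holds and $H^1(\E^\flat)\neq0$, there is one of weight larger than $m(\E)+s(\E)-b$. \qed
\end{prop}

\subsection*{From decompositions to sheaves} Call a torsion sheaf \emph{acyclic} if it has no cohomology. The image of a map between acyclic sheaves is acyclic, so they form an abelian category. For a $(-2)$-curve $\Gamma$, the sheaf $\O_\Gamma(-1)$ is a simple object of it. Let $\R$ be the class of iterated extensions of such sheaves. Acyclic subsheaves and quotients of members of $\R$ are in $\R$, and $\sigma$ vanishes on $\R$. Acyclic sheaves have no subsheaves of finite length, so a sheaf that is globally generated off a finite set has no nonzero map to an acyclic one.

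\begin{prop}\label{prop:build}
Assume that $(*)$ holds, that $\rho=\rho(L,a,b)\geq0$, and that we are not in case {\rm(ii)}. Then there are integers $a'\geq a$, $b'\geq b$ and a primitive line bundle $A$ of type $(a',b')$ or $(b',a')$ on a smooth curve of $|L|$, defined over some $k$, such that
\[ m(A)+a'+b'\geq\rho+a+b. \]
\end{prop}

\begin{proof}
\emph{Step 1: choice of the decomposition.} Fix a real ample class $H$ that takes distinct values on distinct elements of $\Pic S$. Consider the optimal decompositions with the largest number $n$ of terms, ordered so that the pairs $(a_i,-b_i)$ are lexicographically nondecreasing. Among them choose one with $(D_1.H,\dots,D_n.H)$ lexicographically maximal, and let $\rho_i$ be its weights. Among terms with the same $(a_i,b_i)$ the degrees $D_i.H$ are nonincreasing, so equal terms are consecutive.

Suppose that $\Delta^2=-2$ and $D_i.\Delta<0<D_j.\Delta$. The class $D_i-\Delta$ lies between $D_i$ and its reflection in $\Delta$, so it is a nonzero element of the closed positive cone, hence effective. The same holds for $D_j+\Delta$. Moving $\Delta$ from $D_i$ to $D_j$ increases the two weights by $-D_i.\Delta-1$ and $D_j.\Delta-1$. By our choices,
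\begin{equation}\label{eq:move}
D_i.\Delta=-1,\qquad D_j.\Delta=1,\qquad\text{and } i<j\text{ if }\Delta>0.
\end{equation}
As $L$ is nef, it follows that each $D_i$ is quasi-nef, that is, $D_i.\Delta\geq-1$ for all $\Delta>0$ with $\Delta^2=-2$. It is shown in the proof of \cite[Theorem]{kl} that, if $D$ is quasi-nef and $\Gamma$ is a $(-2)$-curve with $D.\Gamma=-1$, then $D-\Gamma$ is quasi-nef. Hence $D_i$ is obtained from a nef class $M_i$ by successively adding $(-2)$-curves, each having intersection $1$ with the class to which it is added. These steps are reflections, so they identify the decompositions of $(M_i,a_i,b_i)$ and of $(D_i,a_i,b_i)$. Therefore
\begin{equation}\label{eq:atom}
\text{a decomposition of $(M_i,a_i,b_i)$ of weight $\geq\rho_i$ has one term.}
\end{equation}

\emph{Step 2: sheaves for the classes $M_i$.} We construct a sheaf $\F_i$, minimal over every extension of $k$, with
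\[ v(\F_i)=(a_i,M_i,b_i),\qquad H^1(\F_i)=0,\qquad m(\F_i)=\rho_i, \]
which is globally generated off a finite set and locally free along all $(-2)$-curves.

If $M_i^2=0$, then $a_i=b_i=1$ and $D_i$ is indivisible. Indeed, if $D_i=tE$ with $t\geq2$, moving $E$ to a class with $D_j.E>0$ increases the weight. So $|M_i|$ is an elliptic pencil and we take $\F_i=\O_S(M_i)$.

If $M_i^2>0$, the existence theorem for special divisors \cite[Ch.~V]{acgh} shows that the locus $\W_{a_i,b_i}$ of $|M_i|$ has a component of dimension at least $g(M_i)+\rho_i$. Let $(C,A)$ be its generic point and put $\F_i=\F_A$. Then $m(\F_i)\geq\rho_i$ by \eqref{eq:rank}. Proposition \ref{prop:upper} and \eqref{eq:atom} show that equality holds, that $A$ has type exactly $(a_i,b_i)$, and that $\F_i$ is minimal if $a_i,b_i\geq2$. If $a_i=1$ minimality is clear. It also holds if $b_i=1$, because a proper saturated mobile subsheaf and the quotient by it would each account for more sections of $\F_i$ than its rank.

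If $\xi$ is the base divisor of $K_C-A$, the bundles $A(\xi-\xi')$ with $\xi'\geq0$ and $\deg\xi'=\deg\xi$ lie in the same component as $A$. For general $\xi'$ their residual series have base divisor $\xi'$. Since $A$ is generic, $\xi$ meets no $(-2)$-curve, as required.

We take the same $\F_i$ for equal terms of weight zero. Apart from this we take the $\F_i$ to be defined over algebraically independent fields. Then $\sum\sigma_{\F_i}$ has rank $2\rho$, and $\sigma_{\F_i}=\sigma_{\F_j}$ with $i\neq j$ implies $\rho_i=\rho_j=0$.

\emph{Step 3: sheaves for the classes $D_i$.} A \emph{modification} of $\F_i$ is a torsion free sheaf $\E\supset\F_i$ with $\E/\F_i\in\R$. It has the same cohomology and the same form $\sigma$ as $\F_i$, and it is minimal. By \eqref{eq:simple}, $D=c_1(\E)$ satisfies $D^2\geq M_i^2$. We claim that, if $D^2=M_i^2$, then for every $(-2)$-curve $\Gamma$
\begin{equation}\label{eq:hom}
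t:=\dim\Hom(\E,\O_\Gamma(-1))=\max\{0,-D.\Gamma\}.
\end{equation}
Since $\Ext^2(\E,\O_\Gamma(-1))=0$, Riemann--Roch gives $t\geq-D.\Gamma$. The evaluation map $\E\to\O_\Gamma(-1)^{\oplus t}$ factors through $\E/\F_i$. Its image is acyclic, hence a direct summand, so the map is onto and its kernel is a modification. Thus $(D-t\Gamma)^2\geq D^2$, that is, $t=0$ or $t\leq-D.\Gamma$. This proves \eqref{eq:hom}.

If moreover $D.\Gamma=1$ and $\E$ is locally free along all $(-2)$-curves, then \eqref{eq:hom} gives $\E|_\Gamma\cong\O_\Gamma(1)\oplus\O_\Gamma^{\oplus(a_i-1)}$. The kernel of $\E(\Gamma)\to\O_\Gamma(-2)^{\oplus(a_i-1)}$ is a modification with first Chern class $D+\Gamma$, again locally free along all $(-2)$-curves. By Step 1 we obtain modifications $\E_i$ of $\F_i$ with $v(\E_i)=(a_i,D_i,b_i)$. We take the same one for equal terms of weight zero.

Let $i<j$ and let $\varphi:\E\to\E_j$ be a nonzero map from a modification $\E$ of $\F_i$. We claim that
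\begin{equation}\label{eq:twin}
(a_i,b_i)=(a_j,b_j),\qquad\rho_i=\rho_j=0,\qquad D_j-c_1(\E)\geq0.
\end{equation}
The image of $\varphi$ is mobile, so it has rank $a_j\geq a_i$. Hence $a_i=a_j$ and $\varphi$ is injective. Now $b_i\geq b_j$ by our ordering, so $\varphi$ is bijective on sections and its cokernel is acyclic. The cokernel is then a quotient of $\E_j/\F_j$ and lies in $\R$. Therefore $\sigma_{\F_i}=\sigma_{\F_j}$, and \eqref{eq:twin} follows. In particular $\Hom(\E_i,\E_j)=0$ for $i<j$, unless the two terms are equal and of weight zero.

\emph{Step 4: a general extension.} Replace each string of equal terms of weight zero by the direct sum of the corresponding $\E_i$, and keep the other $\E_i$. We get sheaves $\N_1,\dots,\N_q$ with $\Ext^2(\N_\beta,\N_\alpha)=0$ for $\alpha<\beta$. Consider the sheaves having an increasing filtration with quotients $\N_1,\dots,\N_q$. They form one flat family over an affine space. In fact at each stage the relative $\Ext^2$ vanishes, so the relative $\Ext^1$ commutes with base change, and finitely many global extension classes span it at every point. Let $\E$ be the generic member. Then $H^1(\E)=0$, $v(\E)=(a,L,b)$ and $m(\E)=\rho$. Also $\E$ is mobile, since all sections of the $\N_\alpha$ lift.

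We claim that $\Hom(\E,\O_\Gamma(-1))=0$ for every $(-2)$-curve $\Gamma$. By semicontinuity it suffices to find one member of the family with this property. Put $I^-=\{i:D_i.\Gamma<0\}$ and $I^+=\{j:D_j.\Gamma>0\}$. By \eqref{eq:hom} we may assume $I^-\neq\emptyset$. By \eqref{eq:move} the nonzero intersections are $\pm1$, all of $I^-$ precedes all of $I^+$, and $|I^+|-|I^-|=L.\Gamma\geq0$.

For $i\in I^-$ let $\E_i^-$ be the kernel of $\E_i\to\O_\Gamma(-1)$. Call $(i,j)\in I^-\times I^+$ \emph{bad} if $\Hom(\E_i^-,\E_j)\neq0$. In that case \eqref{eq:twin} holds with $c_1(\E^-_i)=D_i-\Gamma$. Putting $D_j+\Gamma$ in place $i$ and $D_i-\Gamma$ in place $j$ gives another of the decompositions considered in Step 1, whence $(D_j+\Gamma).H\leq D_i.H$. It follows that $D_i=D_j+\Gamma$. By $(*)$ we have $D_j^2>0$, so Lemma \ref{lem:pair} applies. It shows that $\rho=0$ and that no third term has last entries $(a_i,b_i)$. So distinct bad pairs have no index in common. Moreover $L.\Gamma>0$, since we are not in case (ii), and so $|I^+|>|I^-|$. Thus, whether or not there are bad pairs, there is an injection $i\mapsto j(i)$ from $I^-$ to $I^+$ avoiding them.

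For $j=j(i)$ we have $\Ext^2(\E_j,\E_i^-)=0$, so the map
\[ \Ext^1(\E_j,\E_i)\to\Ext^1(\E_j,\O_\Gamma(-1)) \]
is onto. Its target is nonzero, as $\chi(\E_j,\O_\Gamma(-1))=-1$. By \eqref{eq:hom}, an extension of $\E_j$ by $\E_i$ whose class has nonzero image admits no nonzero map to $\O_\Gamma(-1)$. The direct sum of these extensions and of the unmatched $\E_l$ is the required member of the family.

\emph{Step 5: global generation.} As $m(\E)=\rho$, Proposition \ref{prop:upper} gives $H^1(\E^\flat)=0$. Hence $\Q=\E^{\vee\vee}/\E^\flat$ is acyclic. Every map from an $\E_i$ to an acyclic sheaf has image in $\R$. By induction along the filtration, so does $\E\to\Q$. By Step 4 this image is zero. Since it has finite colength, $\Q=0$.

Thus $\G=\E^{\vee\vee}$ is a bundle with $H^1=H^2=0$, globally generated off a finite set, with $\rk\G=a$, $s(\G)\geq b$ and $m(\G)+\chi(\G)\geq\rho+a+b$. Suppose that its evaluation map has cokernel of length $\ell>0$, and let $\N$ be the kernel. Then $\N$ is locally free, $H^0(\N)=H^1(\N)=0$, and $\N^\vee$ is globally generated off a finite set, with
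\[ v(\N^\vee)=(s(\G),L,\rk\G+\ell),\qquad m(\N^\vee)\geq m(\G)-\ell. \]
Replacing $\G$ by $\N^\vee$ increases $\chi$ and does not decrease $m+\chi$. By Lemma \ref{lem:break}, $\chi$ is bounded on mobile sheaves with $c_1=L$. So after finitely many steps $\G$ is globally generated.

Let $V\subset H^0(\G)$ be a general subspace of dimension $\rk\G$. The cokernel of $V\otimes\O_S\to\G$ is a globally generated line bundle $A$ of type $(\rk\G,s(\G))$ on a smooth curve $C\in|L|$. Dualizing shows that $K_C-A$ is globally generated. As $\sigma_A=\sigma_\G$, we are done.
\end{proof}

\noindent The next result turns the rank of $\sigma$ back into a dimension.

\begin{prop}\label{prop:dim}
A primitive pair $(C,A)$ of type $(a,b)$, defined over $k$, lies on a component of $\V_{a,b}$ of dimension at least $g+m(A)$. In particular, every component containing a primitive pair is coisotropic at its general point.
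\end{prop}

\begin{proof}
Let $\M$ be the stack of coherent sheaves on $S_k$. We show by induction on the rank that every torsion free $\E$ satisfies
\begin{equation}\label{eq:stack}
2\dim_\E\M\geq v(\E)^2+2m(\E).
\end{equation}
Let $\F\subset\E$ be a Gieseker stable subsheaf with maximal reduced Hilbert polynomial. Let $\E'\subset\E$ be maximal among the iterated extensions of copies of $\F$. Then $\E''=\E/\E'$ is torsion free and a nonzero map $\F\to\E''$ would be injective. Hence $\Hom(\E',\E'')=0$.

Suppose $\E''\neq0$, and consider the stack of short exact sequences at $0\to\E'\to\E\to\E''\to0$. As $\Ext^2(\E'',\E')=0$, it is smooth over $\M\times\M$ of relative dimension $v(\E').v(\E'')$. As $\Hom(\E',\E'')=0$, its representable map to $\M$ given by the middle term is unramified. So
\[ \dim_\E\M\geq\dim_{\E'}\M+\dim_{\E''}\M+v(\E').v(\E''), \]
and \eqref{eq:stack} follows by induction.

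Suppose $\E''=0$. Then $v(\E)=tv(\F)$ for some $t\geq1$, and $2m(\E)=2m(\F)\leq v(\F)^2+2$. If $v(\F)^2=-2$, then $\E=\F^{\oplus t}$ is rigid and both sides of \eqref{eq:stack} equal $-2t^2$. Otherwise $v(\E)^2\geq v(\F)^2\geq0$. The obstructions to deforming $\E$ lie in the kernel of the surjective trace map $\Ext^2(\E,\E)\to H^2(\O_S)$ \cite{ar}. Therefore $\dim_\E\M\geq v(\E)^2+1$, which again gives \eqref{eq:stack}.

Now consider pairs $(\G,V)$, where $\G$ is a bundle with $v(\G)=(a,L,b)$ and $H^1(\G)=H^2(\G)=0$, and $V\subset H^0(\G)$ is an $a$-dimensional subspace with smooth degeneracy curve. They form an open substack of a Grassmann bundle of relative dimension $ab$ over an open substack of $\M$. The cokernel of $V\otimes\O_S\to\G$ is a point of $\V_{a,b}$, and $(\G,V)$ is its universal extension. So the cokernel determines the pair, and the automorphisms of the pair are the scalars. At $(\F_A,H^1(A))$ we obtain
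\[ \dim_{(C,A)}(\V_{a,b})_k\geq\dim_{\F_A}\M+ab+1\geq g+m(A). \]
The last assertion follows by applying this and \eqref{eq:rank} to the generic point of the component, since primitivity is open in $\V_{a,b}$.
\end{proof}

\subsection*{Passing to the general curve} It remains to deal with components that do not dominate $|L|$. The first lemma is a topological form of the argument in \cite{cg}.

\begin{lemma}\label{lem:mono}
Let $Y$ be a smooth projective surface with $q(Y)=0$, and let $\varphi:Y\to\PP^b$ be a morphism, birational onto a nondegenerate image. Over a dense Zariski open set $U$ of hyperplanes with smooth preimage $B$, the local system $H^1(B,\CC)$ has only scalar endomorphisms.
\end{lemma}

\begin{proof}
Let $\X\to U$ be the family of the surfaces $B\times B$. An endomorphism is an invariant class $\eta\in H^1(B)\otimes H^1(B)\subset H^2(B\times B)$. By the invariant cycle theorem \cite[4.1.1]{de} it comes from $W_2H^2(\X)$.

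Let $\Omega\subset Y\times Y$ be the set where $\varphi(y)\neq\varphi(y')$, and let $\Y\to\Omega$ be the $\PP^{b-2}$-bundle of hyperplanes through $\varphi(y)$ and $\varphi(y')$. Then $\X\cap\Y$ is a dense open subset of $\Y$. Restriction to an open subset of a smooth variety is surjective on $W_2H^2$ \cite[3.2.17]{de}. Since $q(Y)=0$, it follows that $W_2H^2(\X\cap\Y)$ is spanned by classes from the two factors $Y$ and from the dual projective space.

So on $(B\times B)\cap\Omega$ the class $\eta$ agrees with a combination of the two fibre classes. For general $B$ the complement of this open set is the diagonal together with a finite set. Hence $\eta$ is a multiple of the K\"unneth component of the diagonal.
\end{proof}

\begin{lemma}\label{lem:quad}
Let $f:C\to B$ be a cover of degree at least $3$ of a smooth curve of genus $\gamma\geq1$. Suppose that $K_C=f^*N$ with $\deg N\geq2\gamma$, and that $h^0(f^*M)=h^0(M)$ for some line bundle $M$ with $\deg M\geq\gamma+2$. Let $V^-$ be the kernel of the trace $H^0(K_C)\to H^0(K_B)$. Then $V^-\otimes V^-\to H^0(2K_C)$ is onto.
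\end{lemma}

\begin{proof}
We use Butler's theorem \cite{bu}: if all quotient bundles of two bundles on $B$ have slope $\geq2\gamma$ and $>2\gamma$ respectively, then the sections of their tensor product are spanned by products of sections.

Write $f_*K_C=K_B\oplus\N$, with $\N$ the kernel of the trace, so that $V^-=H^0(\N)$. We have
\[ f_*(2K_C)=N\otimes f_*K_C=(N\otimes K_B)\oplus(N\otimes\N). \]
By duality for $f$, multiplication followed by the first projection is a perfect pairing on $f_*K_C=N\otimes f_*\O_C$, and $\N$ is the orthogonal of the subbundle $N$. Since $\Hom(N,K_B)=0$, we have $N\subset\N$. So $\Q=\N/N$, of rank $\deg f-2>0$, has a perfect pairing $\Q\otimes\Q\to N\otimes K_B$, which is a split surjection.

By Serre duality the hypothesis on $M$ says that $H^1(\N\otimes M^{-1})=0$. Hence all quotient bundles of $\N$ have slope at least $\deg M+\gamma-1>2\gamma$. By Butler's theorem $H^0(N)\cdot V^-=H^0(N\otimes\N)$, and $H^0(\Q)\otimes H^0(\Q)$ maps onto $H^0(N\otimes K_B)$. Since $H^1(N)=0$, the map $V^-\to H^0(\Q)$ is onto, and the lemma follows.
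\end{proof}

\begin{prop}\label{prop:nondom}
Let $Z$ be a component of $\V_{a,b}$ that contains a primitive pair and does not dominate $|L|$. Then $\dim Z=g$. Moreover there are a double cover $\pi:S\to Y$ of a smooth rational surface and a smooth curve $B\subset Y$ of genus $\gamma\geq1$ such that $\pi^*B\in|L|_s$ and $a+b\leq g+1-2\gamma$.
\end{prop}

\begin{proof}
By Serre duality we may assume $a\leq b$. We work with complex points.

\emph{Step 1: translations.} Let $U$ be the smooth locus of the closure of $p(Z)$ in $|L|_s$. For $C\in U$ let $0\neq\nu_C\subset H^1(\O_C)$ be the conormal space of $U$. If $h$ is a local holomorphic function vanishing on $U$, the Hamiltonian vector field of $h\circ p$ is vertical, and on the fibre over $C$ it is the constant field $dh_C$. By Proposition \ref{prop:dim} it is tangent to $Z$ at the general point, so its flow preserves the closure $\overline Z\subset J$. Hence the fibre $\overline Z_C$ is invariant under the smallest abelian subvariety of $\Pic^0C$ whose Lie algebra contains $\nu_C$.

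Trivialize $H^1(C,\QQ)$ on the universal cover of $U$. A rational subspace $H'$ defines an abelian subvariety with Lie algebra containing $\nu_C$ exactly when $H'_\CC\oplus\nu_C\to H^1(\O_C)$ has rank at most $\frac12\dim H'$. This is a closed analytic condition on $C$, and there are countably many $H'$. So the smallest $H'$ satisfying it everywhere is also the smallest one satisfying it at a very general point. Being unique, it is monodromy invariant. We get a subvariation of Hodge structure $\HH$ of $H^1(C,\QQ)$ over $U$, hence a family of abelian subvarieties $P_C\subset\Pic^0C$. By continuity
\begin{equation}\label{eq:P}
\nu_C\subset\operatorname{Lie}P_C,\qquad A+P_C\subset\overline Z_C\qquad\text{for all $(C,A)\in Z$ over $U$.}
\end{equation}
In particular $0\neq P_C\neq\Pic^0C$.

Let $Z^\circ\subset Z$ be a smooth dense Zariski open set of primitive pairs, lying over $U$ and meeting no other component of $\V_{a,b}$. We shrink it when needed. If $(C,A)\in Z^\circ$, then $(C,A+\alpha)\in Z^\circ$ for general $\alpha\in P_C$.

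\emph{Step 2: $a\geq2$ and $b\geq3$.} If $a=1$, then $A=K_C$ and $Z$ dominates. The Petri map is not injective at any point of $Z^\circ$. Otherwise the fibre would have dimension $g-ab$ there, while $\dim Z\geq2g-ab$ because $\W_{a,b}$ is determinantal, so $Z$ would dominate. By the base-point free pencil trick,
\begin{equation}\label{eq:petri}
H^0(2A-K_C)\neq0\quad\text{on $Z^\circ$, if }a=2.
\end{equation}
If also $b=2$, this means $2A\sim K_C$, which is impossible as $P_C\neq0$.

\emph{Step 3: the cover defined by $A$.} For $(C,A)\in Z^\circ$ let $f:C\to B$ be the map onto the normalization of the image of $C$ under $|A|$. Then $A=f^*M$ with $h^0(M)=b$. We may assume that these maps form, \'etale locally on $Z^\circ$, a family of covers of degree $e$ of smooth curves of genus $\gamma$. We claim that
\begin{equation}\label{eq:PJ}
P_C=f^*\Pic^0B,\quad\text{and $\HH_\CC$ has only scalar endomorphisms.}
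\end{equation}

Suppose $\gamma=0$. Then a general element of $A+P_C$ is of the form $(b-1)N$ with $h^0(N)\geq2$. Such $N$ lie in finitely many cosets of $P_C$, so they are dense in one of them. We can thus choose $N$ with $(b-1)N\sim A$ and $h^0(N+\alpha)\geq2$ for all $\alpha\in P_C$. As in \cite{ah}, the sums of a divisor of $|N+\alpha|$, one of $|N-\alpha|$ and $b-3$ divisors of $|N|$ give $\dim|A|\geq b-1+\dim P_C$, a contradiction.

So $\gamma\geq1$. The field $\CC(C)$ has only countably many subfields of positive genus. Each gives a closed set of pulled back line bundles, which either contains $A+P_C$ or misses its very general point. Therefore $P_C\subset f^*\Pic^0B$ at a very general point of $A+P_C$. This is an inclusion between fibres of two local subsystems of $H^1(C,\QQ)$ on the connected set $Z^\circ$, so it holds everywhere on $Z^\circ$.

Now fix $(C,A)\in Z^\circ$ and a reduced $\xi\in|K_C-A|$. The system $\Lambda=|L\otimes\mathcal I_\xi|$ has dimension $b$ and base scheme $\xi$. On each smooth member $C'$ it cuts out, besides $\xi$, the complete series $|K_{C'}-\xi|$. The pairs $(C',K_{C'}-\xi)$ form an irreducible family in $\V_{a,b}$ through $(C,A)$, so the general one lies in $Z^\circ$. Hence $\Lambda$ defines a map of degree $e$ onto a surface in $\PP^b$, and for general $C'$ the associated curve $B'$ is the preimage of a hyperplane in a resolution of that surface. The resolution is dominated by $S$, so it is regular. By Lemma \ref{lem:mono}, the local system $H^1(B',\CC)$ has only scalar endomorphisms over a dense open subset of $\Lambda$. The restriction of $\HH_\CC$ is a nonzero direct summand of it, thanks to the polarization. So the two coincide, which proves \eqref{eq:PJ}. It also follows that $e\geq2$.

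\emph{Step 4: $K_C$ is a pullback.} We first check that the subfield $\CC(B)\subset\CC(C)$ is determined by $P_C$. If $\gamma\geq2$, it is generated by the functions $\eta'/\eta$ and $d(\eta'/\eta)/\eta$ with $\eta,\eta'\in f^*H^0(K_B)=F^1\HH$. If $\gamma=1$, then $f$ factors through the quotient $B_0$ of the Jacobian by the abelian subvariety complementary to $P_C$. The equality $h^0(f^*M)=h^0(M)$ forces the isogeny $B_0\to B$ to have degree one.

If $a\geq3$, we apply Step 3 and this observation to the component formed by the pairs $(C,K_C-A)$, which has the same $U$ and the same $P_C$. If $a=2$, then by \eqref{eq:petri} the ratio of two sections of $K_C-A$ is a ratio of sections of $A$, so it lies in $\CC(B)$. In both cases $K_C-A=f^*M'$ with $h^0(M')=a$, for all $(C,A)\in Z^\circ$.

As $A$ moves in its coset, $f$ stays fixed and $M$, $M'$ run over dense sets of line bundles of their degrees. By Riemann--Roch,
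\begin{equation}\label{eq:deg}
\deg M\geq\gamma+b-1,\qquad\deg M'\geq\gamma+a-1,\qquad K_C=f^*(M+M').
\end{equation}

\emph{Step 5: $e=2$.} Let $\epsilon\in H^1(-2K_C)=H^0(3K_C)^\vee$ be the class of the normal sequence of $C$ in $S$. The derivative of the period map along $t\in H^0(K_C)$ is the bilinear form $(\eta,\eta')\mapsto\epsilon(t\eta\eta')$. Put $V^+=f^*H^0(K_B)$ and let $V^-$ be the kernel of the trace. By \eqref{eq:P} and \eqref{eq:PJ} we have $V^-\subset T_CU$. The splitting $\HH\oplus\HH^\perp$ is flat over $U$, so $\epsilon$ vanishes on $V^-\cdot V^+\cdot V^-$.

Suppose $e\geq3$. By \eqref{eq:deg} and Lemma \ref{lem:quad}, $\epsilon$ vanishes on $V^+\cdot H^0(2K_C)$. This holds on the dense set $p(Z^\circ)$, so the subbundle $F^1\HH$ is flat over $U$. Then $\HH_\CC$ is the direct sum of this local system and its conjugate, contradicting \eqref{eq:PJ}.

\emph{Step 6: the involution.} As $e=2$, \eqref{eq:deg} gives $a+b\leq g+1-2\gamma$. The map given by $\Lambda$ defines a birational, hence biregular, involution $\iota$ of $S$ preserving $C$. It does not fix $C$ pointwise, because the ratio of the equations of $C$ and of another member of $\Lambda$ is invariant and has a simple zero along $C$. So $\iota|_C$ is the covering involution of $f$, which has $2(g+1-2\gamma)\geq10$ fixed points. A symplectic involution has exactly $8$ \cite{ni}. Hence $\iota$ is non-symplectic with fixed points, $Y=S/\iota$ is a smooth rational surface, and $C=\pi^*B$.

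We have $B^2=g-1>2\gamma-2$, whence $\dim|B|=g-\gamma$. There are countably many possibilities for $\iota$ and the class of $B$, so $\dim U\leq g-\gamma$. The fibres of $Z^\circ$ lie in $f^*\Pic B$, with $f$ determined by $C$, so $\dim Z\leq g$. The reverse inequality is in Proposition \ref{prop:dim}.
\end{proof}

\begin{lemma}\label{lem:double}
Let $\pi:S\to Y$ be a double cover of a smooth rational surface, and let $B\subset Y$ be a smooth curve of genus $\gamma\geq1$ with $\pi^*B\in|L|_s$. If $a,b\geq1$ and $a+b\leq g+1-2\gamma$, then $w(a,b)\geq0$, unless we are in case {\rm(i)}.
\end{lemma}

\begin{proof}
We may assume $a\leq b$ and $a+b=g+1-2\gamma$. With $r=a-1$, we must find a $g^r_{2r+2\gamma}$ on a general $C\in|L|$, knowing that $2r+2\gamma\leq g-1=B^2$.

Let $z$ be the equation of the ramification curve of $\pi$. Then $C$ has equation $u+zv=0$, with $u\in H^0(B)$ and $v\in H^0(K_Y+B)$ general. It maps birationally onto a curve of $|2B|$. It also contains both preimages of each of the $2\gamma-2$ distinct points $u=v=0$.

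Contract successively the $(-1)$-curves disjoint from $B$. We get a surface $Y_0$, with canonical class $K$, on which $G=K+B$ has $h^0(G)=\gamma$ and is nef. It suffices to find a divisor $D$ on $Y_0$ and an integer $j$ with
\[ 0\leq j\leq2\gamma-2,\qquad h^0(D)\geq r+1+j,\qquad D.B\leq r+\gamma+j. \]
Indeed $D.B<2B^2$, so no member of $|D|$ contains the image of $C$. The members through $j$ of the above points then cut out on $C$ a series of dimension at least $r$ and degree $2D.B-2j\leq2r+2\gamma$.

If $r<\gamma$, take $D=G$ and $j=\gamma-1-r$. From now on let $r\geq\gamma$, so that $B^2\geq4\gamma$.

Suppose $G^2>0$. The Hodge index theorem gives $4\gamma\leq(2\gamma-2)^2$, so $\gamma\geq3$. Also $B^2=K^2+4\gamma-4-G^2\leq4\gamma+4$, whence $r\leq\gamma+2\leq3\gamma-4$. By Kawamata--Viehweg vanishing $0\leq\chi(K+G)=G^2-\gamma+2$. Therefore $h^0(2G)\geq\chi(2G)=G^2+2\gamma-1\geq3\gamma-3$, and we take $D=2G$ and $j=3\gamma-4-r$.

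Suppose $G^2=0$ and $\gamma\geq2$. By the Hodge index theorem, $G$ is numerically proportional to a moving component $F$ of $|G|$. As $K.G=2-2\gamma<0$, the pencil $|F|$ is a ruling and $G\equiv(\gamma-1)F$. Any $D$ with $D.F=1$ and $D.(D+K)=-2$ satisfies
\[ h^0(D)\geq D^2+2,\qquad D.B=D^2+\gamma+1. \]
Adding an integer multiple of $F$ to a section, we find such a $D$ with $D^2=r-1+j$ for $j=0$ or $j=1$.

Finally suppose $\gamma=1$, so that $B\sim-K$. If $K^2\leq7$, then $Y_0$ is a nontrivial blow-up of some $\FF_n$, with ruling $|F|$. Subtracting an exceptional class from the pullback of a section preserves the conditions $D.F=1$ and $D.(D+K)=-2$, and changes the parity of $D^2$. So the previous argument works with $j=0$. If $K^2\geq8$, then $Y_0$ is $\PP^2$, $\FF_1$, $\FF_0$ or $\FF_2$, and $L$ is the pullback of $-K$. This is case (i).
\end{proof}

\noindent We can now put everything together.

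\begin{proof}[Proof of the Theorem]
By symmetry we may assume $a\leq b$. Let $(C,A)$ be the generic point of a component $Z$ of $\W_{a,b}$. Proposition \ref{prop:upper}, applied to $\F_A$, and \eqref{eq:rank} give
\[ \rho\geq m(A)\geq\max\{0,\dim Z-g\}. \]
This proves the first assertion and the inequality $w(a,b)\leq\rho$.

Assume that $\rho\geq0$ and that none of (i), (ii), (iii) occurs. Suppose first that $(*)$ holds. Take $A$, $a'$, $b'$ as in Proposition \ref{prop:build}. By Proposition \ref{prop:dim}, $A$ lies on a component $Z$ of $\V_{a',b'}$ or $\V_{b',a'}$ with $\dim Z\geq g+m(A)$. If $Z$ dominates $|L|$, then $w(a',b')\geq m(A)$. If it does not, then $m(A)=0$ by Proposition \ref{prop:nondom}, and the same inequality follows from Lemma \ref{lem:double}.

Adding or subtracting a variable point of $C$ increases by one the dimension of a proper irreducible closed subset of a Picard variety of $C$. Hence
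\[ w(a,b)\geq w(a',b')+(a'-a)+(b'-b)\geq\rho. \]

In general, as we are not in case (iii), some optimal decomposition has its classes in a primitive sublattice $\Pi\subset\Pic S$ containing no hyperbolic plane. By the local Torelli theorem there are arbitrarily small deformations $(S_t,L_t)$ of $(S,L)$ with $\Pic S_t=\Pi$. They satisfy $(*)$, $L_t$ is base-point free, $\rho(L_t,a,b)=\rho$, and they are not in case (i) or (ii). By what we have proved and semicontinuity, every smooth curve in $|L_t|$ has $\dim W^r_d\geq\rho$. Every smooth curve in $|L|$ is a limit of such curves, so it satisfies the same inequality.
\end{proof}

\begin{rem}
One might hope that, as for pencils, decompositions with at most two terms are enough. They are not. If $\Pic S=\ZZ H$ with $H^2=2$, then $(4H,4,8)$ has no such decomposition, but it is the sum of four copies of $(H,1,2)$. So the smooth curves in $|4H|$, of genus $17$, have a $g^3_{12}$.
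\end{rem}

\begin{rem}\label{rem:exc}
The formula can fail in each of the three cases. In the example of Donagi and Morrison \cite{dm}, $L\sim3H$ and the general curve is a smooth plane sextic, whereas $(H,1,2)+(2H,1,5)$ predicts a $g^1_4$. In the examples of \cite{elms, kn} with $L\sim2D+\Delta$ and $D^2=2$, the curves are plane quintics, whereas $(D,1,2)+(D+\Delta,1,2)$ predicts a $g^1_3$. Finally, let $\Pic S$ have a basis of three isotropic classes $E_i$ with mutual products $1$, chosen so that $L=E_1+E_2+E_3$ is nef. Then $L$ is base-point free of genus $4$, and the terms $(E_i,1,1)$ predict a $g^2_3$. We do not know the exact correction to the formula in cases (ii) and (iii).
\end{rem}

\noindent We end by spelling out the case of Picard number one.

\begin{cor}\label{cor:one}
Let $\Pic S=\ZZ H$ with $H$ ample and $H^2=2h$, and let $C\in|nH|$ be general, with $(h,n)\neq(1,3)$. If $r\geq0$ and $g-d+r\geq1$, then
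\[ \dim W^r_d(C)=\max\ \sum_i(hn_i^2+1-a_ib_i), \]
where the maximum is over all finite collections of positive integers $n_i,a_i,b_i$ with $\sum n_i=n$, $\sum a_i=r+1$, $\sum b_i=g-d+r$ and $a_ib_i\leq hn_i^2+1$.
\end{cor}

\end{document}
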